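# Type-I Intermittency With Noise and Eyelet Intermittency as Two Limits of One Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a circle map near a saddle-node bifurcation, driven with small amplitude $a$ by a hyperbolic chaotic signal or by finite-state noise. We prove that one function, built from the cumulant generating function of the signal, gives the logarithm of the mean laminar length uniformly across the intermittent range. The law of type-I intermittency with noise and the eyelet law are its limits at opposite ends of that range. The white-noise formula holds, with its prefactor, at distances $o(a^{6/5})$ from the bifurcation, and this exponent is optimal. The synchronization boundary is finite, and for an open dense set of signals the common law holds all the way up to it.

## Introduction

Kinds of intermittency are usually told apart by the way the mean length $T$ of the laminar phases depends on a control parameter. Two of them concern a locked state disturbed by an irregular signal: type-I intermittency with noise [2–4], and eyelet intermittency near the onset of chaotic phase synchronization [5,6].

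Hramov, Koronovskii, Kurovskaya and Moskalenko [1] proposed that these are one phenomenon. They matched the two laws for $T$ by a Taylor expansion at one interior parameter value and fitted both to numerical data. They also attributed the synchronization boundary to finite observation time. A local match does not determine which law holds where, or what holds between them.

This article settles these questions for weak hyperbolic driving. A single law does govern both behaviors, but it is neither of the classical ones. We prove this law, derive the two classical laws from it with their constants and ranges of validity, and locate the boundary.

Section 1 reviews earlier work and states the results. Section 2 contains the main proofs, and Section 3 treats an explicit signal. Section 4 is devoted to the upper boundary, and Section 5 concludes.

## 1. Crossover between type-I intermittency with noise and eyelet intermittency

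### 1.1. Type-I intermittency with noise

Near a saddle-node bifurcation, placed at $\varepsilon=0$, the dynamics reduces to $x_{n+1}=x_n+x_n^2-\varepsilon+a\xi_n$. For Gaussian white noise $\xi_n$ of variance $D$ and $a^{4/3}\ll\varepsilon\ll1$, the Kramers estimate is [3,4]

$$T_G=\frac{\pi}{\sqrt\varepsilon}\exp\left(B\varepsilon^{3/2}\right),\qquad B=\frac{8}{3Da^2}.\tag{1}$$

Non-Gaussian noise can change the exponent [7]. Deser, Römer, Boers and Kuehn [8] derived a Kramers law for fast chaotic forcing. Their argument conjectures an approximate Markov property, suggests that an exponentially large separation of time scales is needed, and leaves the prefactor open.

Kifer [9] proved logarithmic exit-time asymptotics for slow motion coupled to hyperbolic dynamics, with the averaged vector field held fixed. At a fixed ratio $\varepsilon/a$, the exponent found below has the form predicted by that theory and by the optimal fluctuation method [10]. Our contribution includes the two limits outside that setting, where the barrier collapses and where escape becomes impossible.

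### 1.2. Eyelet intermittency

Just below the synchronization boundary $\varepsilon_2$ one expects

$$\ln T\simeq c_1(\varepsilon_2-\varepsilon)^{-1/2}.\tag{2}$$

The usual derivation follows one periodic orbit of the drive, over which a saddle and a repeller merge [5,6]. Such boundaries have also been related to extremal averages of the forcing [11].

Law (2) is the dynamical counterpart of a Lifshitz tail [12]. Emilsdóttir and Monakov [13] proved the exponent $-1/2$, without the constant, for independent random circle maps. They asked under which conditions it persists for other ergodic drives.

The matching in [1] connects the coefficients of (1) and (2) by

$$c_1=\frac{9\sqrt3}{16}B\varepsilon_2^2.\tag{3}$$

### 1.3. Theory of the common law

**The drive.** Let $(\Omega,\sigma)$ be a mixing two-sided subshift of finite type with metric $d(\omega,\omega')=\theta^{\min\{|n|:\,\omega_n\ne\omega'_n\}}$, $0<\theta<1$. Let $\mu$ be the Gibbs measure of a Hölder potential $\varphi$ with zero pressure. The signal is $\xi_n=\xi(\sigma^n\omega)$, where $\xi$ is Lipschitz, has mean zero, and is not a coboundary.

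Every Hölder function is Lipschitz for $\theta$ close to $1$. By Markov coding [14], the class therefore contains Hölder observables of mixing expanding maps and Axiom A attractors with their natural measures. It also contains finite-state independent or mixing Markov noise.

**The response.** We study

$$x_{n+1}=x_n+V(x_n)-\varepsilon+a\xi_n.\tag{4}$$

Here $V$ is $C^3$ with period $\ell$, $V>0$ off $\ell\mathbb Z$, $V(x)=x^2+O(x^3)$, and $1+V'>0$. The circle map of [1] has this form after rescaling, whenever it is a diffeomorphism.

The mean time between phase slips is defined by $1/T=\lim x_n/(\ell n)$. By the subadditive ergodic theorem, this limit exists and is almost surely constant. It does not increase with $\varepsilon$, and we put $\varepsilon_2=\sup\{\varepsilon:1/T>0\}$.

**The action.** Let

$$\Lambda(p)=\lim_{n\to\infty}\frac1n\ln\int e^{p(\xi_0+\dots+\xi_{n-1})}d\mu=\max_\nu\Big[H(\nu)+\int(\varphi+p\xi)\,d\nu\Big],$$

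where $\nu$ runs over invariant probability measures and $H$ is entropy. The function $\Lambda$ is real-analytic, with $\Lambda''>0$ and $\Lambda(0)=\Lambda'(0)=0$ [14]. Put $D=\Lambda''(0)$, $D_3=\Lambda'''(0)$, and

$$\beta=\max_\nu\int\xi\,d\nu,\qquad \kappa=\lim_{p\to\infty}\big(p\beta-\Lambda(p)\big)=\min_{\int\xi\,d\nu=\beta}\Big[-H(\nu)-\int\varphi\,d\nu\Big].$$

The last equality follows from upper semicontinuity of entropy. Both $\beta$ and $\kappa$ are positive and finite. For a smooth drive with a unique periodic maximizing measure, $\kappa$ is the sum of the positive Lyapunov exponents of that orbit.

The function $\Lambda(p)/p$ is analytic, has positive derivative, and increases from a negative limit to $\beta$. Denote its inverse by $p(s)$, so that $\Lambda(p(s))=s\,p(s)$. Define

$$S(r)=\int_{-\sqrt r}^{\sqrt r}p(r-t^2)\,dt=\int_0^r\frac{p(s)\,ds}{\sqrt{r-s}},\qquad 0<r<\beta.\tag{5}$$

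Call the signal *locked* if there are a periodic orbit $O$ and $c>0$ such that $\int(\xi+c\,d(\cdot,O))\,d\nu\le\beta$ for all invariant $\nu$.

All asymptotic statements hold along every sequence $(a,\varepsilon)$ satisfying the stated conditions, so they are uniform.

**Theorem 1.** *Let $a\to0$ and $\varepsilon/a^{4/3}\to\infty$.*

*(a) For every signal, if $(a\beta-\varepsilon)/a^2\to\infty$, then*

$$\ln(\sqrt\varepsilon\,T)\sim a^{-1/2}S(\varepsilon/a).$$

*(b) For every signal, $\varepsilon_2=a\beta+O(a^2)$. For locked signals, which contain an open dense set in the Lipschitz topology, the condition $\varepsilon<\varepsilon_2$ suffices for*

$$\ln(\sqrt\varepsilon\,T)\sim a^{-1/2}S(\beta\varepsilon/\varepsilon_2).\tag{6}$$

**Theorem 2.** *Fix $r_1<\beta$. If $a\to0$, $\varepsilon/a^{4/3}\to\infty$ and $r=\varepsilon/a\le r_1$, then*

$$T=\frac{\pi}{\sqrt\varepsilon}\exp\Big(a^{-1/2}S(r)+O(\sqrt r)+o(1)\Big).$$

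The classical laws come from the two ends of $S$. Inverting the Taylor series of $\Lambda(p)/p$ gives $p(s)=2s/D-4D_3s^2/(3D^3)+O(s^3)$. Hence

$$S(r)=\frac{8}{3D}r^{3/2}-\frac{64D_3}{45D^3}r^{5/2}+O(r^{7/2}),\qquad r\to0.\tag{7}$$

At the other end, $(\beta-s)p(s)=p\beta-\Lambda(p)$ increases to $\kappa$ as $s\to\beta$. Substituting $t=z\sqrt{\beta-r}$ in (5) and using dominated convergence, we obtain

$$S(r)\sim\frac{\kappa}{\sqrt{\beta-r}}\int_{\mathbb R}\frac{dz}{1+z^2}=\frac{\pi\kappa}{\sqrt{\beta-r}},\qquad r\to\beta.\tag{8}$$

**Corollary.**

*(i) For $a^{4/3}\ll\varepsilon\ll a$,*

$$\ln\frac{T}{T_G}=-\frac{64D_3}{45D^3}\frac{\varepsilon^{5/2}}{a^3}+O\Big(\frac{\varepsilon^{7/2}}{a^4}\Big)+o(1).$$

*Thus $T/T_G\to1$ if $\varepsilon\ll a^{6/5}$. When $D_3\ne0$, this condition is also necessary in the stated range.*

*(ii) We have $\ln T\sim\pi\kappa(\varepsilon_2-\varepsilon)^{-1/2}$ for every signal when $a^2\ll\varepsilon_2-\varepsilon\ll a$. For locked signals this holds whenever $0<\varepsilon_2-\varepsilon\ll a$.*

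*(iii) On no interval does $S$ equal $b_0+b_1r^{3/2}$ or $b_0+b_1(b_2-r)^{-1/2}$. Two signals have the same $S$ on some interval if and only if they have the same $\Lambda$.*

*Proof.* Parts (i) and (ii) follow from the theorems and (7), (8). For (iii), note that $S(r)=\sqrt r\int_{-1}^1p(r-rt^2)\,dt$ is analytic on $(0,\beta)$. By analytic continuation, the first form contradicts (8) and the second contradicts (7). Finally, (5) is an Abel transform and so determines $p(s)$ for $s>0$. This determines the analytic function $\Lambda$. ∎

## 2. Analytical verification

Below, $C$ and $c$ denote positive constants independent of $a$ and $\varepsilon$. Quotients at $p=0$ are defined by continuity.

### 2.1. Away from the synchronization boundary

We prove Theorem 2 with a perturbed test function [16].

**Step 1: reduction to Markov chains.** We use two standard facts [14].

First, Sinai's lemma gives $\xi=\zeta\circ\sigma+v\circ\sigma-v$, where $v$ and $\zeta$ are Hölder and $\zeta$ depends only on the past $\eta=(\omega_j)_{j\le0}$.

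Second, the successive pasts form a Markov chain $\eta\to\eta'$, whose transition operator is a normalized Ruelle operator. The Ruelle–Perron–Frobenius theorem provides continuous functions $h_p>0$, analytic in $p$ in the supremum norm, with $h_0=1$ and

$$E\big[e^{p\zeta(\eta')}h_p(\eta')\big]=e^{\Lambda(p)}h_p(\eta),\qquad E\big[\zeta(\eta')+\dot h_0(\eta')\big]=\dot h_0(\eta).\tag{9}$$

Here $E$ is conditional on $\eta$ and $\dot h_0=\partial_ph_p|_{p=0}$. The second identity is the derivative of the first at $p=0$.

Put $y_n=x_n-av(\sigma^n\omega)$. Since $|V'|\le C\sqrt V$, we have $|V(y+av)-V(y)|\le Ca(\sqrt{V(y)}+a)$, and $\sqrt V$ is Lipschitz. The maps

$$y'=y+V(y)\pm Ca\big(\sqrt{V(y)}+a\big)-\varepsilon+a\zeta(\eta')$$

are therefore increasing for small $a$, and their orbits enclose $y_n$. Call them the fast and slow chains. Their mean slip times satisfy $T_+\le T\le T_-$.

Let $t=y/a$ and $R=Aa^{-1/2}$, with $A\ge3\sqrt\beta$ a large constant. Between $t=R$ and $t=\ell/a-R$, every step in $y$ is at least $V(y)/2$. This part of the circle is thus crossed in $O(a^{-1/2})$ steps, and the level $-R$ is never crossed backwards. For $|t|\le R$, both chains have the form

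$$t'=t+\zeta(\eta')+at^2-r+O(\sqrt a).\tag{10}$$

**Step 2: the test function.** Let $s(t)$ be $\lambda$-Lipschitz with values in a fixed compact interval $I$ in the domain of $p(\cdot)$. Let $\chi(t)\in[0,1]$ be $\lambda'$-Lipschitz, with $\lambda,\lambda'\le1$. Write $p=p(s(t))$ and $k=p^2/\Lambda(p)$. Let $\psi\ge0$ solve $d\psi/dt=p\psi+k\chi$, and set

$$\Phi(t,\eta)=\int_{-2R}^t\psi+\psi(t)\frac{h_p(\eta)-1}{p}+\chi(t)\frac{h_p(\eta)-1-p\dot h_0(\eta)}{\Lambda(p)}.$$

Both quotients are bounded and Lipschitz in $p$.

**Lemma 1.** *Consider a step $t'=t+\zeta(\eta')-s(t)+b$, where $|b|\le1$ may depend on $t$. Then*

$$E\Phi(t',\eta')-\Phi(t,\eta)=\chi(t)+\psi(t)\Big[h_p(\eta)\frac{e^{pb}-1}{p}+O(\lambda)\Big]+O(|b|+\lambda+\lambda').$$

*The constants depend only on $I$ and the drive. In particular, for some $C_1$, the bracket is nonnegative if $b\ge C_1\lambda$ and nonpositive if $b\le-C_1\lambda$.*

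*Proof.* The step $\tau=t'-t$ is bounded. By Gronwall's inequality, freezing $p$ and $\chi$ at their values at $t$ changes $\Phi(t',\eta')$ by $O(\lambda\psi(t)+\lambda+\lambda')$.

With frozen coefficients, $\psi(t+\tau)=\psi(t)e^{p\tau}+k\chi(e^{p\tau}-1)/p$. Substitution gives

$$\Phi(t+\tau,\eta')=\int_{-2R}^t\psi+\psi(t)\frac{e^{p\tau}h_p(\eta')-1}{p}+\chi\frac{e^{p\tau}h_p(\eta')-1-p(\tau+\dot h_0(\eta'))}{\Lambda(p)}.$$

By (9) and $\Lambda(p)=ps$, the expected increment of this expression is

$$\psi(t)h_p(\eta)\frac{e^{pb}-1}{p}+\chi+\chi\frac{(e^{pb}-1)h_p(\eta)-pb}{\Lambda(p)}.$$

The last term is $O(|b|)$, because $h_p=1+O(p)$ and $\Lambda(p)\ge cp^2$. The assertion on signs holds because $h_p\ge c$. ∎

**Step 3: the size of $\Phi$.** Fix $s_0>0$ with $-s_0$ in the domain of $p(\cdot)$. For a constant $K$ chosen later, put

$$\tilde r=r\pm K\sqrt a,\qquad s(t)=\max(\tilde r-at^2,-s_0),\qquad w=\sqrt{\tilde r/a}.$$

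We have $\tilde r/r\to1$ because $r\gg a^{1/3}$. For small $a$, we can take $I$ and $\lambda=C\sqrt a$ independent of $K$.

Fix $\gamma\in(0,1/3)$ with $((1+3\gamma)^2-1)\beta\le s_0$. We use either $\chi\equiv1$ or the cutoff that rises linearly from $0$ to $1$ on $[-(1+2\gamma)w,-(1+\gamma)w]$. In both cases $\lambda'\to0$. Define

$$U(t)=\int_0^tp(s(t_1))\,dt_1,\qquad \psi(t)=\int_{-\infty}^tk(t_1)\chi(t_1)e^{U(t)-U(t_1)}dt_1.$$

Let $\Sigma=a^{-1/2}S(\tilde r)$ and $Q=\pi\varepsilon^{-1/2}e^\Sigma$. Note that $\Sigma\asymp rw\asymp\varepsilon^{3/2}/a^2\to\infty$. We claim that

$$\sup\psi=o(Q),\qquad \int_{-2R}^t\psi\sim Q\quad\text{for }(1+\gamma)w\le t\le2R.\tag{11}$$

The function $U$ is odd. On $[0,\infty)$ it is concave, with maximum $U(w)=\Sigma/2$. Since $p'(0)=2/D$ and $\varepsilon^{-1/4}=o(w)$,

$$U(w+z\varepsilon^{-1/4})-U(w)\to-2z^2/D$$

locally uniformly in $z$. Concavity supplies an exponential majorant, so

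$$J=\int_0^\infty e^U\sim\sqrt{\pi D/2}\;\varepsilon^{-1/4}e^{\Sigma/2}.$$

The mass of this integral concentrates at $t=w+O(\varepsilon^{-1/4})$. There and at the mirror points, $k\to2/D$ and $\chi=1$. Hence the pairs $t_1<0<t$ contribute $(1+o(1))(2/D)J^2\sim Q$ to the integral in (11). They contribute $O(Je^{\Sigma/2})=o(Q)$ to $\sup\psi$.

For pairs $t_1<t$ of the same sign, $U(t)-U(t_1)\le\Sigma/2$. Moreover, for $|t|\ge2w$,

$$-U'(t)\ge c\min(at^2,1)\ge c'r.$$

Integration over either variable thus gives $O((w+1/r)e^{\Sigma/2})=O(\varepsilon^{-1/2}e^{\Sigma/2})$. This proves the bound on $\sup\psi$.

Same-sign pairs with a variable in $[-2w,2w]$ contribute $O(w^2e^{\Sigma/2})=O(\varepsilon^{-1/2}\Sigma e^{\Sigma/2})$ to the integral. For the remaining pairs, integrate first over the variable farther from zero, using that $|U'|$ grows with $|t|$ beyond $w$. They contribute at most

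$$C\int_{2w}^{2R}\frac{dt}{\min(at^2,1)}=O(\varepsilon^{-1/2}).$$

Both contributions are $o(Q)$, which proves (11).

**Step 4: upper bound.** Take $\tilde r=r+K\sqrt a$, $\chi\equiv1$ and $b=C_1\lambda$. Consider the auxiliary chain $\bar t'=\bar t+\zeta(\eta')-s(\bar t)+b$ on the line, started at $-R$. Its map is increasing. For large $K$, (10) shows that its steps are no larger than those of the slow chain on $[-R,R]$. It therefore stays below any orbit of the slow chain starting at or above $-R$, until that orbit passes $R$.

By Lemma 1, the expected increment of $\Phi$ along the auxiliary chain is at least $1-o(1)$. By (11), $\Phi\ge-o(Q)$ initially, and $\Phi\le(1+o(1))Q$ up to and including the first passage over $R$. Optional stopping bounds the mean passage time by $(1+o(1))Q$, for every initial past.

The rest of the circle takes $O(a^{-1/2})=o(Q)$ steps. The strong Markov property and Fatou's lemma, applied to successive revolutions, give $T_-\le(1+o(1))Q$.

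**Step 5: lower bound.** Take $\tilde r=r-K\sqrt a$ and the cutoff $\chi$. For $|t|\le(1+3\gamma)w$ we have $s=\tilde r-at^2$. There the fast chain has the form of Lemma 1 with $b=-K\sqrt a+O(\sqrt a)$, which is at most $-C_1\lambda$ for large $K$. The expected increment of $\Phi$ is then at most $1+o(1)$.

For $t\le-(1+3\gamma)w$, monotonicity gives $t'<-(1+2\gamma)w$. Hence $\Phi$ vanishes both before and after the step.

Start at $t_0=-R$. Let $N_n$ count the levels $(1+\gamma)w+j\ell/a$, $j\ge0$, reached by time $n$. Let $Q'\sim Q$ be the infimum of $\Phi$ over $(1+\gamma)w\le t\le2R$, and put

$$Z_n=Q'N_n+\Phi(t_n-N_n\ell/a,\eta_n).$$

When a new level is reached, a value $\Phi\ge Q'$ is replaced by $Q'+0$. Thus $EZ_n\le(1+o(1))n$. Since $\Phi$ is bounded below and $N_n/n\to1/T_+$, we get $T_+\ge(1-o(1))Q$.

Finally, $S'(r)=O(\sqrt r)$ on compact subsets of $[0,\beta)$. For both signs, therefore, $\Sigma=a^{-1/2}S(r)+O(\sqrt r)$. This proves Theorem 2. ∎

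The same proof, with $v=0$ and $h_p=1$, covers any bounded, centered, nondegenerate independent noise. This includes uniform noise as used in [1].

### 2.2. Near the synchronization boundary

The Mañé–Conze–Guivarc'h lemma [15] gives Lipschitz functions $u$ and $W$ such that

$$\xi=\beta-W+u\circ\sigma-u,\qquad W\ge0.\tag{12}$$

**Lemma 2.** *Let $a\to0$, $\varepsilon=O(a)$ and $0<\delta=o(a)$. Suppose that a coordinate $z=m(\omega)(x-X(\omega))$, with $m=1+O(a)$ and $X=O(a)$, brings (4) on a fixed neighborhood of $z=0$ to the form*

$$z'=z+(1+\alpha_1)(z^2+\delta)-(1+\alpha_2)aW(\omega),\qquad|\alpha_i|\le C|z|+o(1).\tag{13}$$

*Then $\ln T\sim\pi\kappa/\sqrt\delta$.*

*Proof.* Put $\Theta(z)=\delta^{-1/2}\arctan(z/\sqrt\delta)$. Since $\Theta'=1/(z^2+\delta)$, for small $z$ and $0\le b\le2$ we have

$$\Theta\big(z+b(z^2+\delta)\big)-\Theta(z)=b\big(1+O(|z|+\delta)\big).\tag{14}$$

*Lower bound on $T$.* Fix a large $M$ and let $z_*=M\sqrt\delta$. For each slip, let $n_1$ be the first time with $z>z_*$, and let $n_0$ be the last earlier time with $z\le-z_*$. By monotonicity, $z_{n_0+1}\le-z_*+2(z_*^2+\delta)$.

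By (13) and (14), each later step before $n_1$ raises $\Theta$ by at most $1+o(1)$. Since $2\arctan M>\pi-2/M$, the orbit makes at least $N=\lfloor(\pi-3/M)/\sqrt\delta\rfloor$ consecutive steps inside $[-z_*,z_*]$. Summing (13) over them gives

$$\frac a2\sum_{i=1}^NW(\sigma^{n_0+i}\omega)\le2z_*+2N(z_*^2+\delta)\le C_MN\delta.$$

Different slips have different $n_0$. The ergodic theorem and the exponential Chebyshev inequality then give, for each fixed $p>0$,

$$\frac1T\le\mu\Big\{\sum_{i<N}W\circ\sigma^i\le 2C_MN\frac\delta a\Big\}\le e^{N(\Lambda(p)-p\beta+o(1))}.$$

Letting $p\to\infty$ and then $M\to\infty$ yields $\liminf\sqrt\delta\ln T\ge\pi\kappa$.

*Upper bound on $T$.* Let $\mathcal K$ be the subshift of points on whose whole orbit $W$ vanishes. By (12), its invariant measures are exactly the maximizing measures of $\xi$. The pressure of $\varphi$ on $\mathcal K$ is therefore $-\kappa$. By the Gibbs property, the union $G_n$ of the cylinders of length $n$ that meet $\mathcal K$ has measure $e^{-n(\kappa+o(1))}$.

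Fix a small $\gamma>0$. Choose $z_0$ so that the errors in (13) and (14) are below $\gamma$ for $|z|\le z_0$ and small $a$. Put $N=\lceil(1+C\gamma)\pi/\sqrt\delta\rceil$ and $n=N+2\lceil C\ln(1/\delta)\rceil$. On $G_n$, Lipschitz continuity gives $aW\le\gamma\delta$ at the middle $N$ positions.

At these positions, $\Theta$ grows by at least $1-O(\gamma)$ per step while $|z|\le z_0$. So an orbit with $x\ge-z_0/2$ passes $z=z_0$ within $N$ steps. It reaches $x\ge\ell-z_0/2$ after $O_\gamma(1)$ more.

The levels $j\ell-z_0/2$ are never crossed backwards. Dividing time into consecutive blocks and using stationarity, we obtain $1/T\ge\mu(G_n)/(N+O_\gamma(1))$. Letting $\gamma\to0$ gives $\limsup\sqrt\delta\ln T\le\pi\kappa$. ∎

### 2.3. The whole range

We now prove Theorem 1(a). It suffices to consider sequences along which $r=\varepsilon/a$ converges. If the limit is below $\beta$, Theorem 2 applies.

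If the limit is $\beta$, put $\delta=a\beta-\varepsilon$ and $z=x-au(\omega)$. By (12),

$$z'=z+V(z+au)+\delta-aW.\tag{15}$$

Since $\delta\gg a^2$,

$$V(z+au)-z^2=O(|z|^3+a|z|+a^2)=O\big(|z|+a/\sqrt\delta\big)(z^2+\delta).$$

Thus (13) holds, and Lemma 2 gives $\ln T\sim\pi\kappa/\sqrt\delta$. By (8), this is asymptotic to $a^{-1/2}S(r)$, while $\ln\sqrt\varepsilon=o(\delta^{-1/2})$. ∎

## 3. Circle map driven by a binary signal

Let the symbols be independent, equal to $1$ with probability $q$ and to $0$ otherwise, and let $\xi=\omega_0-q$. This signal is at once a noise and the itinerary of a skew tent map. Here

$$\Lambda(p)=\ln(qe^p+1-q)-qp,\quad D=q(1-q),\quad\beta=1-q,\quad\kappa=\ln(1/q).$$

The signal is locked to the constant sequence $O$ of ones, because $d(\omega,O)\le\sum_n\theta^{|n|}(1-\omega_n)$. Since $D_3=q(1-q)(1-2q)$, the range $\varepsilon\ll a^{6/5}$ is optimal unless $q=1/2$.

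For any signal, the Corollary gives $c_1=\pi\kappa$. Hence $c_1/(B\varepsilon_2^2)\to3\pi\kappa D/(8\beta^2)$ as $a\to0$. In this example the limit is

$$\frac{3\pi}{8}\,\frac{q\ln(1/q)}{1-q},$$

which takes every value in $(0,3\pi/8)$. So (3) is a relation between local fitting parameters, and it does not hold for the asymptotic coefficients of the two laws. The coefficient $B$ measures typical fluctuations of the signal, whereas $c_1$ measures the rarity of its extreme orbits.

## 4. Upper boundary of the intermittent regime

It remains to prove Theorem 1(b).

**Position of the boundary.** If $\varepsilon\ge a\beta+Ca^2$, then (15) gives $z'\le0$ at $z=0$ for every $\omega$. By monotonicity, no orbit crosses this curve forwards, so $\varepsilon_2\le a\beta+Ca^2$. Conversely, Theorem 1(a) gives slips whenever $a^2\ll a\beta-\varepsilon\ll a$. It follows that $\varepsilon_2=a\beta+O(a^2)$.

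**Genericity.** An open dense set of Lipschitz functions has a periodic maximizing measure. This is Contreras' theorem for expanding maps [17]. It was extended in [18] to systems with the Anosov shadowing property and the lemma (12), which include ours.

For each of the countably many periodic orbits $O$, the functions maximized by $O$ form a closed set. By Baire's theorem, the union of the interiors of these sets is dense. For $\xi$ in such an interior, $\xi+c\,d(\cdot,O)$ is still maximized by $O$ for small $c$. Hence $\xi$ is locked.

**Normal form for locked signals.** Applying (12) to $\xi+c\,d(\cdot,O)$, we may assume that $W\ge c\,d(\cdot,O)$ and that $W=0$ on $O$. Index the points $\omega^j$ of $O$ cyclically, and write $X_j=y_j+au(\omega^j)$. Consider the saddle-node equations for the unknowns $y_j$ and $\delta_0$:

$$y_{j+1}=y_j+V(X_j)+\delta_0,\qquad\prod_j\big(1+V'(X_j)\big)=1.$$

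At $a=0$ they have the zero solution. Their linearization, $y_{j+1}-y_j=\delta_0$ and $\sum y_j=0$, is nondegenerate. The implicit function theorem gives a solution of size $O(a)$. Summing the equations then shows that $\delta_0=O(a^2)$ and $y_{j+1}-y_j=O(a^2)$.

Put $\varepsilon_*=a\beta-\delta_0$ and $\delta=\varepsilon_*-\varepsilon$. The product condition allows periodic numbers $m_j=1+O(a)$ with $m_{j+1}(1+V'(X_j))=m_j$. Let $j$ and $j'$ index points of $O$ nearest to $\omega$ and $\sigma\omega$, with a fixed rule for ties. Define

$$X(\omega)=au(\omega)+y_j,\qquad z=m_j(x-X(\omega)).$$

Then

$$\frac{z'}{m_{j'}}=\frac z{m_j}+V(x)-V(X_j)+\delta-aW+(y_{j+1}-y_{j'}).$$

Write $d=d(\omega,O)$. Since $x=X_j+z/m_j+O(ad)$, Taylor's formula gives

$$V(x)-V(X_j)=V'(X_j)\frac z{m_j}+\big(1+O(a+|z|)\big)z^2+O\big(a(a+|z|)d\big).$$

If $j'\ne j+1$, then $d\ge c$. In all cases, therefore, $y_{j+1}-y_{j'}=O(a^2d)$ and $m_{j'}/m_{j+1}=1+O(ad)$. Using $d\le CW$, we obtain

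$$z'=z+\big(1+O(a+|z|)\big)z^2+\big(1+O(a)\big)\delta-\big(1+O(a+|z|)\big)aW.$$

For $\delta\le0$, the curve $z=0$ again blocks all forward slips. For $0<\delta=o(a)$, this is (13), and Lemma 2 gives $\ln T\sim\pi\kappa/\sqrt\delta$. Hence $\varepsilon_2=\varepsilon_*$ for small $a$.

If $\varepsilon/a\to\beta$, then (6) follows from (8), since $a(\beta-\beta\varepsilon/\varepsilon_2)\sim\delta$. If $\varepsilon/a$ stays away from $\beta$, it follows from Theorem 2, since $\beta\varepsilon/\varepsilon_2=r(1+O(a))$. This completes the proof of Theorem 1. ∎

**Finite observation time.** Let $\varepsilon_L=\sup\{\varepsilon:0<T\le L\}$ be the apparent boundary for a record of length $L$. For a locked signal, part (ii) of the Corollary gives

$$\varepsilon_2-\varepsilon_L\sim\Big(\frac{\pi\kappa}{\ln L}\Big)^2\qquad\text{as }a\to0,\ \ \sqrt a\ln L\to\infty.$$

The apparent boundary thus creeps upward with $L$, as observed in [1], but it approaches a finite limit.

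**Law (6) does not hold for every signal.** Let $V$ be even, let the symbols be independent and uniform on $\{-1,0,1\}$, and take

$$\xi=\omega_1-\omega_0+\tfrac13-\mathbf 1_{\{\omega_0=0\}}.$$

Fix a small $a$. With $z=x-a\omega_0$ and $\delta=a/3+V(a)-\varepsilon$, the map becomes

$$z'=z+V(z+a\omega_0)-V(a)+\delta-a\mathbf 1_{\{\omega_0=0\}}.$$

For $\delta\le0$ the level $z=0$ blocks forward slips. At $\delta=0$, it is a hyperbolic attracting fixed point for the symbol $-1$ and a hyperbolic repelling one for the symbol $+1$.

For small $\delta>0$, a run of $O_a(\ln(1/\delta))$ symbols $-1$ brings $z$ from $-\ell/2$ above $-\delta/2$. One more brings it above $\delta/2$. A run of $O_a(\ln(1/\delta))$ symbols $+1$ then carries it past $\ell/2$. Since the level $-\ell/2$ is never crossed backwards, each occurrence of this word forces a slip.

Hence $\varepsilon_2=a/3+V(a)$, and $T$ grows at most as a power of $1/\delta$, much as in disordered chains [19]. Both (6) and the eyelet law fail as $\delta\to0$. Together with Theorem 1, this gives a partial answer to the question of [13]: for weak hyperbolic driving, the Lifshitz exponent holds generically but not always.

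## 5. Conclusions

For a circle map under weak hyperbolic driving, type-I intermittency with noise and eyelet intermittency are the two ends of the single law (5), (6). This confirms the common mechanism proposed in [1] and corrects its quantitative form. The two classical formulas hold in disjoint ranges, neither is exact on any interval between them, and no universal relation links their coefficients. Two signals have the same curve $S$ exactly when they have the same cumulant generating function.

The results concern the mean laminar length of a monotone response with one-way coupling. They do not cover non-hyperbolic drives such as the Rössler system, or the distribution of laminar lengths. The prefactor is determined exactly for $\varepsilon\ll a$, and up to a bounded factor when $\varepsilon/a$ stays away from $\beta$.
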